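\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\ini}{{\rm in}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\que}{{\mathbb Q}}
\newcommand{\efp}{{\mathbb F}_p}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\bG}{\overline{\Gamma}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\bf Robinson--Schensted bases and annihilators}
\centerline{\bf of arbitrary Young permutation modules}

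\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip\bigskip

\centerline{\bf Abstract}
\medskip

We give a necessary and sufficient condition for the group algebra of a symmetric group, modulo the annihilator of a Young permutation module, to have as a basis the permutations of the appropriate Robinson--Schensted shapes. The module and the commutative coefficient ring are arbitrary. This extends a theorem of Donkin, \cite{Donkin}, and answers his question about it. For the transitive modules $M(\lambda)$ we list all cases in which the condition holds, and we solve the corresponding annihilator problem for Hecke algebras over fields.

\section{Introduction}

When the group algebra of a symmetric group acts on a permutation module, one may ask for a natural set of permutations giving a basis of the image. Answers for various modules are given in \cite{RSS}, \cite{Doty}, \cite{BDM}, \cite{Donkin}, \cite{Grinberg}.

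Let $R$ be a commutative ring and $\Gamma$ a set of partitions of $n$. A Young permutation module of type $\Gamma$ is a finite direct sum $M$ of the transitive permutation modules $M(\lambda)_R$, $\lambda\in\Gamma$, each occurring at least once. Let $\bG$ be the set of partitions that dominate a member of $\Gamma$, and let $\hat\Gamma\subseteq\bG$ be the set of those obtained from a member of $\Gamma$ by merging parts. We say that $M$ has the \emph{basis property} if the permutations whose Robinson--Schensted shape lies in $\bG$ give an $R$-basis of $R\Sym(n)/\Ann(M)$.

Donkin, \cite[Corollary 2.12]{Donkin}, proves the basis property under two hypotheses: that $\Gamma$ has a unique minimal element, and that $\hat\Gamma=\bG$. Under the second alone he finds generators for $\Ann(M)$, \cite[Theorem 3.5]{Donkin}, and he asks whether the first can be dropped, \cite[Remark 2.14]{Donkin}. For a transitive module $M(\lambda)_R$ the second hypothesis holds only if $\lambda$ is a hook. Raghavan, Samuel and Subrahmanyam, \cite[Theorem 2]{RSS}, prove the basis property for every $M(\lambda)$ over $\zed$ and over fields of characteristic $0$. Doty and Nyman, \cite{DN}, show that the annihilator of $M(\lambda)$ is a cell ideal in the integral and semisimple cases, also for Hecke algebras. Both papers show by example that their conclusions can fail in positive characteristic.

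We dispense with both hypotheses. Theorem 2.6 says that the permutations of shape in $\bG$ always span, and that they form a basis if and only if each $M(\mu)_R$, $\mu\in\bG$, embeds in a direct sum of copies of $M$. In particular the answer to Donkin's question is yes. For transitive modules we make the criterion explicit (Theorem 3.1). Over a field of characteristic $p>0$, the module $M(\lambda)$ has the basis property exactly in the following cases:
\begin{itemize}
\item $\lambda_2<p$;
\item $\lambda_2=p>\lambda_3$ and $\lambda_1\equiv-1\pmod p$;
\item $p=2$, and $\lambda=(a,3,1^k)$ with $a$ even or $\lambda=(a,4,1^k)$ with $a\equiv3\pmod 4$.
\end{itemize}

Our first step, Proposition 2.2, combines known ideas. These are Donkin's use of Greene's theorem and the intersection argument of Bruns and Conca, \cite{BC1}, who prove the analogue of Lemma 2.1 for determinantal ideals. One could also use the Kazhdan--Lusztig basis and \cite{Geck}, in the manner of \cite{RSS}. The main new results are the necessity of the criterion and the classification. The former rests on a double centraliser theorem of Donkin, \cite{DonkinDC}, of which we include a short proof. In the latter, the sufficiency of $\lambda_2<p$ can also be deduced from work of Bruns and Vetter, \cite{BV} (see Remark 3.7).

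The general criterion is proved in Section 2 and the classification in Section 3. Section 4 gives explicit answers for all sets of two-part partitions and for the transitive modules of Hecke algebras. For a general $\Gamma$ our criterion remains module theoretic: we have not reduced it to a numerical condition.

\section{Ideals and bases}

Our notation mostly follows \cite{Donkin}. Let $P=\Par(n)$ be the set of partitions of $n$, ordered by dominance, with $\lambda_i=0$ beyond the last part of $\lambda$. A subset $\Phi$ is \emph{co-saturated} if $\overline\Phi=\Phi$. A star denotes transposition of partitions, and $f_\lambda$ is the number of standard $\lambda$-tableaux. The Robinson--Schensted shape of $\sigma\in\Sym(n)$ is $\sh(\sigma)$, and
$$G(\Gamma)=\{\sigma\in\Sym(n)\mid \sh(\sigma)\in\Gamma\}.$$
This set has $\sum_{\lambda\in\Gamma}f_\lambda^2$ elements and is closed under inversion. If $w_0$ is the order reversing permutation then $G(\Gamma)w_0=G(\Gamma^*)$. See \cite{Schensted}, \cite{Fulton} for these facts.

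For $H\subseteq\Sym(n)$ let $[H]$ be the sum of the elements of $H$. The Young subgroup of a composition $\lambda$ is $\Sym(\lambda)$. The module $M(\lambda)_R\cong R\Sym(n)[\Sym(\lambda)]$ has as a basis the words of content $\lambda$, with $\Sym(n)$ permuting places. The ideal of $R\Sym(n)$ generated by all $[\Sym(\lambda)]$, $\lambda\in\Gamma$, is $I_R(\Gamma)$, and $I(\Gamma)=I_\zed(\Gamma)$. The automorphism ${}^\dagger$ is given by $\sigma^\dagger=\sgn(\sigma)\sigma$.

We need Greene's theorem, \cite{Greene}, and a consequence of Murphy's basis theorem, \cite[Theorems 4.17, 5.1]{Murphy} (see also \cite[Section 3]{DN}).

\medskip
(1) {\sl The sum $\sh(\sigma)_1+\cdots+\sh(\sigma)_k$ is the largest size of a union of $k$ sets on each of which $\sigma$ is increasing.}

\medskip
(2) {\sl If $\Phi$ is co-saturated then $I(\Phi)$ is a $\zed$-module direct summand of $\zed\Sym(n)$ of rank $\sum_{\lambda\in\Phi}f_\lambda^2$.}

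\medskip
Let $(x,y)$ be the coefficient of $1$ in $xy$. This is a non-singular symmetric associative form on $R\Sym(n)$. If $M$ is a Young permutation module of type $\Gamma$ then $xM=0$ if and only if $xI_R(\Gamma)=0$. Hence, as in \cite{Donkin},
\begin{equation}
\Ann(M)=I_R(\Gamma)^\perp.\tag{3}
\end{equation}

Order permutations lexicographically by their words $\sigma(1)\ldots\sigma(n)$. Let $F$ be a field. For $0\ne x\in F\Sym(n)$ let $\ini(x)$ be the least permutation occurring in $x$. For a subspace $W$ put $\ini(W)=\{\ini(x)\mid 0\ne x\in W\}$. By row reduction, $|\ini(W)|=\dim W$.

\begin{lemma}
If $\Phi$ is co-saturated then $\ini(I_F(\Phi))=G(\Phi)$.
\end{lemma}

\begin{proof}
The two sets have the same size, by (2), so either inclusion suffices.

First let $\Phi=\Phi_\kappa=\{\lambda\mid\lambda\ntrianglelefteq\kappa\}$, for some $\kappa\in P$. Here we argue as in \cite[Lemmas 2.1, 2.5]{Donkin}. Let $\sigma\in G(\Phi)$. By (1), for some $k$ there are $k$ disjoint sets, of total size greater than $\kappa_1+\cdots+\kappa_k$, on each of which $\sigma$ is increasing. Adding singletons, we get a set partition of $\{1,\ldots,n\}$ whose block sizes form a member of $\Phi$. If $H$ is the group of permutations preserving each block then $\sigma[H]\in I_F(\Phi)$. If $1\ne h\in H$ and $i$ is the least point moved by $h$, then $h(i)>i$, so $\sigma h(i)>\sigma(i)$ and $\sigma h>\sigma$. Thus $\sigma=\ini(\sigma[H])$, and the lemma holds for $\Phi_\kappa$.

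In general $\Phi$ is the intersection of the sets $\Phi_\kappa$, $\kappa\notin\Phi$. Therefore
$$\ini(I_F(\Phi))\subseteq\bigcap_{\kappa\notin\Phi}\ini(I_F(\Phi_\kappa))=\bigcap_{\kappa\notin\Phi}G(\Phi_\kappa)=G(\Phi),$$
as required.
\end{proof}

\begin{proposition}
Let $\Phi$ be any co-saturated subset of $P$ and put $\Delta=P\setminus\Phi^*$. For every commutative ring $R$ we have:

(i) $R\Sym(n)=RG(P\setminus\Phi)\oplus I_R(\Phi)$;

(ii) $R\Sym(n)=RG(\Phi)\oplus I_R(\Delta)^\dagger$ and $I_R(\Delta)^\dagger=I_R(\Phi)^\perp$.
\end{proposition}

\begin{proof}
(i) The coordinate projection $I(\Phi)\to\zed G(\Phi)$ is a map between free abelian groups of equal rank. By (2) and Lemma 2.1 it is injective modulo every prime, so it is an isomorphism. This gives (i) for $\zed$, and hence for $R$ by base change.

(ii) The set $\Delta$ is co-saturated, so $R\Sym(n)=RG(\Phi^*)\oplus I_R(\Delta)$. Multiplying on the right by $w_0$ and applying ${}^\dagger$ gives the first assertion.

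Suppose $[\Sym(\mu)]^\dagger$ does not kill some word of content $\lambda\in\Phi$. Then no letter is repeated within an orbit of $\Sym(\mu)$. So $\lambda_1+\cdots+\lambda_k\le\sum_i\min(k,\mu_i)$ for all $k$, that is, $\mu^*\dom\lambda$, and so $\mu\notin\Delta$. By (3) this shows that $I_R(\Delta)^\dagger\subseteq I_R(\Phi)^\perp$. An element of $RG(\Phi)\cap I_R(\Phi)^\perp$ is orthogonal to both summands in (i), and so is zero. The second assertion now follows from the first.
\end{proof}

The last equality is also contained in \cite[Theorem 3.5]{Donkin}.

For the rest of this section $\Gamma$ is an arbitrary subset of $P$, and we put $\Phi=\bG$ and $\Delta=P\setminus\Phi^*$. By Young's rule the constituents of $M(\lambda)_\que$ are exactly the Specht modules labelled by the $\mu\dom\lambda$. So $I_\que(\Gamma)=I_\que(\Phi)$ and the abelian group
$$C(\Gamma)=I(\Phi)/I(\Gamma)$$
is finite. For a prime $p$, we call $\Gamma$ \emph{$p$-pure} if $p$ does not divide $|C(\Gamma)|$.

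\begin{lemma}
Let $M$ be a Young permutation module of type $\Gamma$ over $R$. Then $I_R(\Delta)^\dagger\subseteq\Ann(M)$ and
$$\Ann(M)/I_R(\Delta)^\dagger\cong\Hom_\zed(C(\Gamma),R).$$
In particular, $\Gamma$ is $p$-pure if and only if every element of $\efp\Sym(n)$ that kills all $M(\lambda)_{\efp}$, $\lambda\in\Gamma$, kills all $M(\mu)_{\efp}$, $\mu\in\Phi$.
\end{lemma}

\begin{proof}
The form identifies $R\Sym(n)$ with $\Hom_\zed(\zed\Sym(n),R)$. Restriction to $I(\Phi)$ is onto $\Hom_\zed(I(\Phi),R)$, by (2), and has kernel $I_R(\Phi)^\perp=I_R(\Delta)^\dagger$. By (3), $\Ann(M)$ is the preimage of the set of maps vanishing on $I(\Gamma)$. For the last assertion take $R=\efp$ and apply (3) to $\Phi$.
\end{proof}

Let $F=\efp$, and put
$$N=\bigoplus_{\mu\in\Phi}M(\mu)_F,\qquad E=\End_{F\Sym(n)}(N).$$
Give $N$ the invariant bilinear form for which the words are orthonormal. Taking adjoints defines an anti-automorphism $\phi\mapsto\phi^t$ of $E$. The next result is due to Donkin, \cite{DonkinDC}.

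\begin{lemma}
The natural map $F\Sym(n)\to\End_E(N)$ is surjective.
\end{lemma}

\begin{proof}
The image has dimension $\sum_{\mu\in\Phi}f_\mu^2$, by (2) and (3). We show that this number is an upper bound for $\dim\End_E(N)$.

By James's kernel intersection theorem, \cite[17.18]{James}, the Specht module $\Sp(\mu)\subseteq M(\mu)_F$, of dimension $f_\mu$, is the common kernel of a family of homomorphisms $\psi:M(\mu)_F\to M(\kappa)_F$ with $\kappa\rhd\mu$. Each $\theta\in\End_E(N)$ preserves the summands of $N$. Suppose that $\mu\in\Phi$ and that $\theta$ vanishes on $M(\kappa)_F$ for all $\kappa\rhd\mu$. Since $\theta$ commutes with each $\psi$, it maps $M(\mu)_F$ into $\Sp(\mu)$. Since it commutes with each $\psi^t$, it kills the sum of their images, which is the orthogonal space of $\Sp(\mu)$ in $M(\mu)_F$. So the restriction of $\theta$ to $M(\mu)_F$ lies in a fixed space of dimension $f_\mu^2$. Running down a total order on $\Phi$ that refines dominance, we obtain the bound.
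\end{proof}

Let $\epsilon\in E$ be the projection onto $\bigoplus_{\lambda\in\Gamma}M(\lambda)_F$.

\begin{lemma}
The following are equivalent:

(a) $\Gamma$ is $p$-pure;

(b) $\epsilon L\ne0$ for every simple $E$-submodule $L$ of $N$;

(c) the $F\Sym(n)$-homomorphisms $N\to\epsilon N$ have common kernel zero.
\end{lemma}

\begin{proof}
The common kernel in (c) is $\{u\in N\mid\epsilon Eu=0\}$. This is an $E$-submodule killed by $\epsilon$, so (b) implies (c). If (c) holds then an element of $F\Sym(n)$ killing $\epsilon N$ kills $N$, so (a) holds by Lemma 2.3.

Assume (a), and let $L$ be a simple $E$-submodule of $N$. Let $L^\circ$ be the dual space, made into a left $E$-module by means of $\phi\mapsto\phi^t$. The form gives $N^\circ\cong N$, so the simple module $L^\circ$ is a quotient of $N$.

We claim that $L^\circ\cong L$. Choose a primitive idempotent $\eta\in E$ with $\eta L\ne0$. Then $\eta N$ is an indecomposable summand of $N$, that is, a Young module. Young modules are self-dual (see \cite{JamesY}, \cite[Section 4.6]{Martin}), and the dual of $\eta N$ is $\eta^tN$. Hence $\eta N\cong\eta^tN$, so $E\eta\cong E\eta^t$ and
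$$\dim\eta L^\circ=\dim\eta^tL=\dim\eta L\ne0.$$
Thus $L$ and $L^\circ$ are both isomorphic to the head of $E\eta$, proving the claim.

It follows that some $E$-endomorphism of $N$ has image $L$. By Lemma 2.4 we have $zN=L$ for some $z\in F\Sym(n)$. As $z$ does not kill $N$, by (a) it does not kill $\epsilon N$. So $\epsilon L=z\epsilon N\ne0$.
\end{proof}

\begin{theorem}
Let $R$ be any commutative ring, $\Gamma$ any subset of $\Par(n)$ and $M$ a Young permutation module of type $\Gamma$ over $R$. Put $\Delta=\Par(n)\setminus\bG^{\,*}$. The elements $\sigma+\Ann(M)$, $\sigma\in G(\bG)$, span $R\Sym(n)/\Ann(M)$, and the following are equivalent:

(i) these elements form an $R$-basis;

(ii) $\Ann(M)=I_R(\Delta)^\dagger$;

(iii) each $M(\mu)_R$, $\mu\in\bG$, embeds in a direct sum of copies of $M$;

(iv) $\Gamma$ is $p$-pure for every prime $p$ such that $R$ has an element of additive order $p$.
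\end{theorem}

\begin{proof}
The spanning assertion and the equivalence of (i), (ii) and (iv) follow from Proposition 2.2(ii) and Lemma 2.3. If (iii) holds then $\Ann(M)\subseteq I_R(\bG)^\perp$ by (3), and (ii) follows.

Assume (iv). Put $M_0=\bigoplus_{\lambda\in\Gamma}M(\lambda)_\zed$ and $N_0=\bigoplus_{\mu\in\bG}M(\mu)_\zed$. Over any ring, the homomorphisms between two permutation modules have a basis indexed by the orbits on the product of the underlying sets. Let $\theta:N_0\to M_0^{\oplus k}$ have these basis elements as its components. By Lemma 2.5, $\theta$ is injective modulo each prime not dividing $|C(\Gamma)|$. So $\theta$ is injective and its elementary divisors are products of primes dividing $|C(\Gamma)|$. By (iv), multiplication by such a number is injective on $R$. Hence $R\otimes_\zed\theta$ is injective, and (iii) holds.
\end{proof}

We can now answer the question in \cite[Remark 2.14]{Donkin}.

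\begin{corollary}
If $\hat\Gamma$ is co-saturated then every Young permutation module of type $\Gamma$, over any commutative ring, has the basis property.
\end{corollary}

\begin{proof}
Each $\mu\in\bG=\hat\Gamma$ arises by merging parts of some $\lambda\in\Gamma$. Merging letters in the same way maps the words of content $\lambda$ onto those of content $\mu$. Sending a word to the sum of its fibre embeds $M(\mu)_R$ in $M(\lambda)_R$.
\end{proof}

\begin{example}
Let $\Phi$ consist of the partitions that have at most $k$ parts or have first part greater than $l$. By Proposition 2.2(i), $R\Sym(n)/I_R(\Phi)$ has as a basis the permutations with a decreasing subsequence of length $k+1$ and no increasing subsequence of length $l+1$. This is the ring ${\cal A}/({\cal I}_k+T_{\rm sign}({\cal J}_l))$ whose bases are the subject of a question of Grinberg, \cite{Grinberg}.
\end{example}

\begin{remark}
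The simple $E$-modules correspond to the isomorphism classes of indecomposable summands of $N$, and $\epsilon L\ne0$ means that the summand corresponding to $L$ occurs in $\epsilon N$. So by Lemma 2.5 there is a multiplicity free sum $Y$ of Young modules, depending only on $p$ and $\bG$, such that a Young permutation module of type $\Gamma$ over $\efp$ has the basis property if and only if it has a summand isomorphic to $Y$. We do not know a combinatorial description of $Y$.
\end{remark}

\section{The transitive case}

We now determine when $\{\lambda\}$ is $p$-pure. By Theorem 2.6 this decides the basis property of $M(\lambda)_R$ for every $\lambda$ and $R$.

\begin{theorem}
Let $\lambda$ be a partition and $p$ a prime. Then $\{\lambda\}$ is $p$-pure if and only if one of the following holds:

(a) $\lambda_2<p$;

(b) $\lambda_2=p>\lambda_3$ and $p$ divides $\lambda_1+1$;

(c) $p=2$ and $\lambda=(a,3,1^k)$, with $k\ge0$ and $a$ even;

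(d) $p=2$ and $\lambda=(a,4,1^k)$, with $k\ge0$ and $a\equiv3\pmod4$.
\end{theorem}

In the next three lemmas all modules are over $F=\efp$, and $\nu$ is the $p$-adic valuation. We write $\lambda!=\lambda_1!\lambda_2!\cdots$. We begin with two obstructions to purity.

\begin{lemma}
Suppose that $\Gamma\subseteq\Par(n)$ is $p$-pure.

(i) For each $\mu\in\bG$ there is $\lambda\in\Gamma$ with $\nu(\lambda!)\le\nu(\mu!)$.

(ii) If $d\le n$ and every member of $\Gamma$ has at most $d$ parts, then the set $\Gamma^-=\{\lambda-(1^d)\mid\lambda\in\Gamma,\ \lambda_d>0\}$ is $p$-pure.
\end{lemma}

\begin{proof}
(i) We have $|C(\Gamma)|\,[\Sym(\mu)]\in I(\Gamma)$. Applying the augmentation, $|C(\Gamma)|\,\mu!$ is an integral combination of the numbers $\lambda!$, $\lambda\in\Gamma$.

(ii) Let $y$ be the signed sum of all permutations of the last $d$ places, and let $\mu$ have at most $d$ parts. Then $y$ kills a word of content $\mu$ unless its last $d$ letters are $1,\ldots,d$ in some order. So $yM(\mu)=0$ if $\mu_d=0$, and otherwise $yM(\mu)\cong M(\mu-(1^d))$ as a $\Sym(n-d)$-module.

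Suppose $z\in F\Sym(n-d)$ kills the modules labelled by $\Gamma^-$. Then $zy$ kills $M(\lambda)$ for all $\lambda\in\Gamma$, and hence kills $M(\mu)$ for all $\mu\in\bG$. If $\kappa$ dominates a member of $\Gamma^-$ then $\kappa$ has at most $d$ parts and $\mu=\kappa+(1^d)\in\bG$. So $z$ kills $yM(\mu)\cong M(\kappa)$. Now apply Lemma 2.3.
\end{proof}

Next we construct embeddings. Let $X(n,j)\cong M(n-j,j)$ be the permutation module on the $j$-element subsets of $\{1,\ldots,n\}$. Its fixed points are the multiples of the sum $s_j$ of all these subsets. The homomorphisms $X(n,j)\to X(n,b)$ are spanned by the maps
$$\psi_i:S\longmapsto\sum_{|T|=b,\ |S\cap T|=i}T,$$
and we have
\begin{equation}
\psi_i(s_j)=\binom bi\binom{n-b}{j-i}s_b.\tag{4}
\end{equation}
We write $j\leadsto_n b$ if some homomorphism takes $s_j$ to $s_b$, or equivalently if the coefficient in (4) is prime to $p$ for some $i$. This relation is transitive.

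\begin{lemma}
Let $0\le j\le n/2$ and let $B$ be a set of integers between $0$ and $n/2$. Suppose that for each $0\le k\le j$ there is $b\in B$ with $b\ge k$ and $j-k\leadsto_{n-2k}b-k$. Then the homomorphisms $X(n,j)\to X(n,b)$, $b\in B$, have common kernel zero.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $u$ lie in the common kernel. By the hypothesis for $k=0$, it is enough to show that $u$ is fixed by $\Sym(n)$. This is clear for $j=0$, so let $j\ge1$ and let $\tau=(x\ y)$ be a transposition.

For a set $S$ containing neither $x$ nor $y$, let $\iota(S)$ be the formal difference $(S\cup\{x\})-(S\cup\{y\})$. This defines injective linear maps $\iota:X(n-2,r-1)\to X(n,r)$, and $(1-\tau)u=\iota(u')$ for some $u'\in X(n-2,j-1)$. Let $1\le b\in B$, and write $\psi_i'$ for the maps $X(n-2,j-1)\to X(n-2,b-1)$ defined as above. Then
$$\psi_i\,\iota=\iota\,(\psi'_{i-1}-\psi'_i).$$
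Indeed, in $\psi_i\iota(S)$ the sets containing both or neither of $x,y$ cancel. If $T$ contains neither, the coefficient of $T\cup\{x\}$ is $1$ when $|S\cap T|=i-1$, is $-1$ when $|S\cap T|=i$, and is $0$ otherwise. That of $T\cup\{y\}$ is its negative.

Now $\psi_i\iota(u')=(1-\tau)\psi_i(u)=0$ for all $i$, and $\psi'_{-1}=0$. So $\psi'_i(u')=0$ for all $i$. The inductive hypothesis, for $n-2$, $j-1$ and $\{b-1\mid 1\le b\in B\}$, gives $u'=0$. Thus $\tau u=u$.
\end{proof}

For compositions $\alpha,\beta$ of $n$ we write $\alpha\to\beta$ if $\Ann(M(\alpha))\subseteq\Ann(M(\beta))$. By (3) this holds if and only if $[\Sym(\beta)]$ lies in the ideal generated by $[\Sym(\alpha)]$.

\begin{lemma}
Let $a\ge b\ge1$, and suppose that $p^{\nu(m)}$ divides $a-b+1$ for all $1\le m\le b$. Then $(a,b)\to(a+1,b-1)$.
\end{lemma}

\begin{proof}
We apply Lemma 3.3 with $n=a+b$, $j=b-1$ and $B=\{b\}$. For $0\le k<b$ put $a'=a-k$, $b'=b-k$ and $g=p^{\nu(b')}$. Then $g$ divides $a'+1$, so $\binom{b'}{b'-g}\binom{a'}{g-1}$ is prime to $p$ by Lucas's theorem. Taking $i=b'-g$ in (4) gives $b'-1\leadsto_{a'+b'}b'$, as needed.
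\end{proof}

The rest of the argument is combinatorial, and we give it in a form that will also apply to Hecke algebras. Let $e\ge2$ be an integer and let $p$ be a prime or $\infty$. For $m\ge1$ let $g(m)$ be the largest of the numbers $1,e,ep,ep^2,\ldots$ that divides $m$ (the list is just $1,e$ if $p=\infty$). Let $\nu(m)$ be any strictly increasing function of $g(m)$ with $\nu(1)=0$, and write $\nu(\lambda!)$ for $\sum_i\sum_{m=1}^{\lambda_i}\nu(m)$.

Suppose given a reflexive and transitive relation $\to$ on the compositions of each $n$. We assume that it is unaffected by reordering parts or deleting zero parts, and is preserved when the same parts are adjoined to both sides. Call a partition $\lambda$ \emph{full} if $\lambda\to\mu$ for all $\mu\dom\lambda$. Consider the following properties.

\medskip
(P1) If $\lambda$ is full and $\mu\dom\lambda$ then $\nu(\lambda!)\le\nu(\mu!)$.

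(P2) Deleting the first column of a full partition leaves a full partition.

(P3) If $a\ge b\ge1$ and $g(m)$ divides $a-b+1$ for all $1\le m\le b$, then $(a,b)\to(a+1,b-1)$.

\begin{proposition}
Assume (P1), (P2) and (P3). Then $\lambda$ is full if and only if one of the following holds:

(a) $\lambda_2<e$;

(b) $\lambda_2=e>\lambda_3$ and $e$ divides $\lambda_1+1$;

(c) $e=2$, $\lambda_3\le1$, $2<\lambda_2<2p$ and $\lambda_1-\lambda_2$ is odd;

(d) $e=2$, $\lambda_3\le1$, $\lambda_2=2p$ and $2p$ divides $\lambda_1+1$.
\end{proposition}

\begin{proof}
{\it Step 1.} {\sl A full partition is on the list.}

\smallskip
Let $\lambda$ be full, let $i<j$ and $1\le b\le\lambda_j$, and put $a=b+\lambda_i-\lambda_j$. By (P2), deleting the first $\lambda_j-b$ columns leaves a full partition whose rows $i$ and $j$ have lengths $a$ and $b$. Moving one or two nodes from row $j$ to row $i$, and reordering, gives a more dominant partition. So (P1) yields
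\begin{align}
\nu(a+1)&\ge\nu(b),\tag{5}\\
\nu(a+1)+\nu(a+2)&\ge\nu(b)+\nu(b-1)\qquad\hbox{if }b\ge2.\tag{6}
\end{align}

We may assume $\lambda_2\ge e$. Taking $b=e$ in (5) shows that $\lambda_i-\lambda_j\equiv-1\pmod e$ whenever $i<j$ and $\lambda_j\ge e$. This cannot hold for all three pairs $(1,2),(2,3),(1,3)$, so $\lambda_3<e$. If $\lambda_2=e$ we are in case (b).

Suppose $\lambda_2>e$, and take $(i,j)=(1,2)$ from now on. For $b=e+1$ we have $e\mid a$, so (6) reads $\nu(a+2)\ge\nu(e)$, which forces $e=2$. If $\lambda_2<2p$ we are in case (c). Otherwise (5), with $b=2p$, gives $\lambda_1-\lambda_2\equiv-1\pmod{2p}$. If $\lambda_2>2p$ we could take $b=2p+1$. Then $2p\mid a$ and (6) would read $\nu(2)\ge\nu(2p)$, which is false. So we are in case (d).

\medskip
{\it Step 2.} {\sl A partition of type (a) is full.}

\smallskip
Let $\mu\dom\lambda$. Consider the compositions $\alpha$ of $n$ such that each $\alpha_i$ lies weakly between $\lambda_i$ and $\mu_i$, and each partial sum of $\alpha$ is at most that of $\mu$. One of these is $\lambda$. If $\alpha\ne\mu$, let $i$ be least with $\alpha_i\ne\mu_i$ and let $j$ be least with $\alpha_j>\mu_j$. Then $\alpha_i<\mu_i$ and $i<j$, so
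$$\alpha_i\ge\lambda_i\ge\lambda_j\ge\alpha_j\ge1\quad\hbox{and}\quad\alpha_j\le\lambda_2<e.$$
Let $\beta$ be obtained by increasing $\alpha_i$ and decreasing $\alpha_j$ by $1$. Then $\alpha\to\beta$ by (P3), since $g(m)=1$ for $m<e$. Moreover $\beta$ is a composition of the same kind and is closer to $\mu$. Repeating this, we obtain $\lambda\to\mu$.

\medskip
{\it Step 3.} {\sl A partition of type (b), (c) or (d) is full.}

\smallskip
We use induction on $\lambda_2$. Let $\mu\dom\lambda$. If $\mu_1=\lambda_1$ then $(\mu_2,\mu_3,\ldots)$ dominates $(\lambda_2,\lambda_3,\ldots)$, which has type (a). So $\lambda\to\mu$ by Step 2.

Otherwise $\mu$ dominates the partition $\lambda^+=(\lambda_1+1,\lambda_2-1,\lambda_3,\ldots)$. This is again on the list, so it is full by Step 2 or by induction. In the three cases the largest $g(m)$ with $m\le\lambda_2$ is $e$, $2$, $2p$ respectively, and it divides $\lambda_1-\lambda_2+1$. By (P3) we have $\lambda\to\lambda^+\to\mu$.
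\end{proof}

\begin{proof}[Proof of Theorem 3.1]
Take $e=p$, the $p$-adic valuation $\nu$, and the relation $\to$ defined before Lemma 3.4. Its description by annihilators shows that it is reflexive, transitive and independent of the order of the parts. Its description by ideals shows that it is preserved on adjoining parts. By Lemma 2.3, $\lambda$ is full if and only if $\{\lambda\}$ is $p$-pure. Lemma 3.2 gives (P1) and (P2), and Lemma 3.4 gives (P3). Now apply Proposition 3.5.
\end{proof}

\begin{corollary}
The module $M(\lambda)_R$ has the basis property for every commutative ring $R$ if and only if $\lambda$ is a hook, or $\lambda=(a,2,1^k)$ with $a$ odd, or $\lambda=(a,3,1^k)$ with $a\equiv2\pmod6$.
\end{corollary}

\begin{proof}
We need $\{\lambda\}$ to be $p$-pure for all $p$. Theorem 3.1 for $p=2$ and $p=3$ leaves exactly these partitions, and they have $\lambda_2<p$ for $p\ge5$.
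\end{proof}

So the hypothesis $\hat\Gamma=\bG$ is not necessary, even for a result valid over all rings. The smallest transitive example is $\Gamma=\{(3,2)\}$.

\begin{remark}
Let $J_r$ be the ideal generated by the $r\times r$ minors of a generic matrix $(x_{ij})$ over $\efp$ with at least $n$ rows and columns, and put $J^\lambda=J_{\lambda_1}J_{\lambda_2}\cdots$. For $\lambda,\mu\in\Par(n)$ we have $J^\mu\subseteq J^\lambda$ if and only if $\lambda\to\mu$. To see this, identify $\sigma$ with $\prod_ix_{\sigma(i),i}$. The part of $J^\lambda$ spanned by combinations of these monomials is $I_{\efp}(\{\lambda\})^\dagger$, which gives one implication. For the other, every product of minors of sizes $\mu_1,\mu_2,\ldots$ comes from $[\Sym(\mu)]^\dagger$ by a substitution $x_{ij}\mapsto x_{r(i),c(j)}$, and such substitutions preserve $J^\lambda$.

Thus case (a) of Theorem 3.1 also follows from the inclusion $J_{a+1}J_{b-1}\subseteq J_aJ_b$, for $a\ge b$ and $p>b$, of Bruns and Vetter, \cite[Chapter 10]{BV} (see also \cite[Section 2]{BC2}). In the other direction, Theorem 3.1 gives the exact set of characteristics in which $J^\lambda$ contains all $J^\mu$, $\mu\dom\lambda$.
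\end{remark}

\section{Complements: Two-Part Partitions and Hecke Algebras}

\noindent{\bf Two-Part Partitions}

\medskip
For arbitrary sums of permutation modules on subsets, the obstructions of Lemma 3.2 are again the only ones. Here $\nu$ is the $p$-adic valuation.

\begin{theorem}
Let $B$ be a non-empty set of integers between $0$ and $n/2$, with largest element $c$. The set $\Gamma=\{(n-b,b)\mid b\in B\}$ is $p$-pure if and only if, for each $0\le k<c$, the maximum of $\nu\bigl(\binom{n-2k}{j-k}\bigr)$ over $k\le j\le c$ is attained at some $j\in B$.
\end{theorem}

\begin{proof}
For necessity, apply Lemma 3.2(ii) $k$ times with $d=2$, and then Lemma 3.2(i).

For sufficiency it is enough to verify the hypothesis of Lemma 3.3 for each $j\le c$. The case $k=c$ is trivial, since then $j=c\in B$. Let $k<c$, put $m=n-2k$ and $c'=c-k$, and put $b'=b-k$, where the maximum is attained at $b\in B$. We show that $j'\leadsto_m b'$ for all $0\le j'\le c'$.

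Let $m_s$ be the remainder of $m$ modulo $p^s$, and choose $s\ge0$ with $m_s<c'\le m_{s+1}$. Write $m_{s+1}=m_s+up^s$, so that $1\le u<p$, and put $h=m_s+1\le\min(c',p^s)$. Then $m-h\equiv up^s-1\pmod{p^{s+1}}$, so $\binom{m-h}{r}$ is prime to $p$ for $0\le r<up^s$, by Lucas's theorem. For $0\le j'\le c'$, at least one of $j'$ and $j'-h$ lies in this range. So $\binom hi\binom{m-h}{j'-i}$ is prime to $p$ for some $i\in\{0,h\}$, and $j'\leadsto_m h$.

Choose such an $i$ for $j'=b'$. Counting pairs of subsets of sizes $h$ and $b'$ that meet in $i$ points gives
$$\binom mh\binom hi\binom{m-h}{b'-i}=\binom m{b'}\binom{b'}i\binom{m-b'}{h-i}.$$
By the choice of $b$, the valuation of $\binom m{b'}$ is at least that of $\binom mh$. So $\binom{b'}i\binom{m-b'}{h-i}$ is prime to $p$, and $h\leadsto_m b'$. Transitivity completes the proof.
\end{proof}

\bigskip
\noindent{\bf Hecke Algebras}

\medskip
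Let $F$ be any field and $0\ne q\in F$. Let $p$ be the characteristic of $F$, with the convention that $p=\infty$ in characteristic zero. The Hecke algebra $\cal H$ of $\Sym(n)$ has basis $T_w$, and generators $T_i$ with $(T_i-q)(T_i+1)=0$. Put
$$x_\lambda=\sum_{w\in\Sym(\lambda)}T_w,\qquad M_q(\lambda)={\cal H}x_\lambda,\qquad [m]=1+t+\cdots+t^{m-1}\in F[t].$$
The annihilator of $M_q(\lambda)$ contains a cell ideal $K(\lambda)$ of codimension $\sum_{\mu\dom\lambda}f_\mu^2$, the $q$-analogue of $I_F(\Delta)^\dagger$, and equals it when $\cal H$ is semisimple, \cite[Lemma 5.1, Theorem 5.2]{DN}. To treat the remaining cases we may suppose that $q$ is a root of some $[e]$, and we take $e$ minimal.

\begin{theorem}
We have $\Ann(M_q(\lambda))=K(\lambda)$ if and only if $\lambda$ satisfies one of the conditions (a)--(d) of Proposition 3.5.
\end{theorem}

\begin{proof}
Extending $F$, we may assume $q=v^2$. Let $\nu(m)$ be the multiplicity of $q$ as a root of $[m]$. This is $0$ if $e\nmid m$. If $g(m)=ep^r$, it is $p^r$ for $q\ne1$ (read as $1$ when $p=\infty$) and $p^{r+1}-1$ for $q=1$. So $\nu(m)$ is a strictly increasing function of $g(m)$.

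Write $\alpha\to\beta$ if $\Ann(M_q(\alpha))\subseteq\Ann(M_q(\beta))$. The algebra $\cal H$ is symmetric, and $M_q(\alpha)$ is independent of the order of the parts up to isomorphism; see \cite{Mathas}, \cite[Section 4]{DN}. As in (3), $\alpha\to\beta$ if and only if $x_\beta\in{\cal H}x_\alpha{\cal H}$, so the relation has the formal properties required. Murphy's theorem, \cite{Murphy}, gives (2) for Hecke algebras over any integral domain, with $x_\lambda$ in place of $[\Sym(\lambda)]$. Hence $\lambda$ is full if and only if $\dim{\cal H}x_\lambda{\cal H}=\sum_{\mu\dom\lambda}f_\mu^2$, that is, if and only if $\Ann(M_q(\lambda))=K(\lambda)$. It remains to check (P1), (P2) and (P3).

\medskip
{\it Step 1.} {\sl Property (P1).}

\smallskip
Consider the Hecke algebra with parameter $t$ over the localisation of $F[t]$ at $(t-q)$. Let $I'$ be the ideal generated by $x_\lambda$, and $I''$ that generated by all $x_\mu$, $\mu\dom\lambda$. If $\lambda$ is full then these have the same image in $\cal H$. As $I''$ is a direct summand over the base ring, we get $I''=I'+(t-q)I''$, and so $I''=I'$ by Nakayama's lemma. Applying the character $T_w\mapsto t^{l(w)}$, which takes $x_\mu$ to $\prod_i\prod_{m=1}^{\mu_i}[m]$, gives $\nu(\lambda!)\le\nu(\mu!)$.

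\medskip
{\it Step 2.} {\sl Property (P2).}

\smallskip
Let $V$ have dimension $d$, the number of parts of $\lambda$. We use the action of $\cal H$ on $V^{\otimes n}$ described in \cite[Section 6]{DN}. Here $T_i$ acts on places $i,i+1$, and the weight space of weight $\alpha$ is $M_q(\alpha)$, generated by the weakly increasing word.

Let $y=\sum(-q)^{-l(w)}T_w$, summed over the permutations of the last $d$ places. For each $T_i$ occurring here, $yT_i=-y$ and $y$ is a left multiple of $T_i-q$. So $y$ kills every weight space of $V^{\otimes d}$ except that of weight $(1^d)$. That one is the regular module, on which $y$ has rank one. Hence $yM_q(\mu)\cong M_q(\mu-(1^d))$ when $\mu$ has $d$ parts, and the second paragraph of the proof of Lemma 3.2(ii) applies unchanged.

\medskip
{\it Step 3.} {\sl Property (P3).}

\smallskip
Let $\dim V=2$ and $n=a+b$, and let $X_j\subseteq V^{\otimes n}$ be the weight space of weight $(n-j,j)$. The divided power form $U$ of quantum $\mathfrak{sl}_2$ acts on $V^{\otimes n}$ through its comultiplication and commutes with $\cal H$ (this follows by specialisation from the generic case, \cite[Section 6]{DN}). Its divided powers give maps ${\sf E}^{(r)}:X_j\to X_{j-r}$ and ${\sf F}^{(r)}:X_j\to X_{j+r}$. Let $s_0$ be the word spanning $X_0$ and put $s_j={\sf F}^{(j)}s_0$. All coefficients of $s_j$ are powers of $v$, and we have the usual formulas for a highest weight module,
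$${\sf E}^{(r)}s_j=\gauss{n-j+r}{r}s_{j-r},\qquad{\sf F}^{(r)}s_j=\gauss{j+r}{r}s_{j+r},$$
with balanced Gaussian binomial coefficients in $v$. The equations $T_iu=qu$ fix the ratio of the coefficients in $u$ of two words that differ by an adjacent transposition. So their common solutions in $X_j$ are the multiples of $s_j$.

Let $(a,b)$ satisfy the hypothesis of (P3). We show by induction on $b$ that an element $u\in X_{b-1}$ killed by all ${\sf F}^{(r)}{\sf E}^{(r-1)}$, $r\ge1$, is zero. This embeds $X_{b-1}$ in a sum of copies of $X_b$, and so proves (P3).

The image of $T_1-q$ on $V\otimes V$ is a one-dimensional $U$-submodule of weight $(1,1)$, and so is trivial. Thus $(T_i-q)V^{\otimes n}\cong V^{\otimes(n-2)}$ as a $U$-module. If $b\ge2$, the inductive hypothesis for $(a-1,b-1)$ gives $(T_i-q)u=0$ for all $i$. If $b=1$ this is clear. So $u$ is a multiple of $s_{b-1}$.

Take $r=g(b)$, which divides both $b$ and $a+1$. Then
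$${\sf F}^{(r)}{\sf E}^{(r-1)}s_{b-1}=\gauss{a+r}{r-1}\gauss br s_b.$$
Up to a power of $v$, the coefficient is the value at $t=q$ of
$$\frac{[b]}{[r]}\prod_{i=1}^{r-1}\frac{[b-i]\,[a+1+i]}{[i]^2}.$$
We have $g(b)=g(r)$, and $g(b-i)=g(i)=g(a+1+i)$ for $0<i<r$. So this value is non-zero and $u=0$. The theorem now follows from Proposition 3.5.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDM} C. Bowman, S. Doty and S. Martin, \emph{Canonical bases and new applications of increasing and decreasing subsequences to invariant theory}, J. Algebra {\bf 659} (2024), 23--42.

\bibitem{BC1} W. Bruns and A. Conca, \emph{KRS and determinantal ideals}, arXiv:math/0005260.

\bibitem{BC2} W. Bruns and A. Conca, \emph{Gr\"obner bases and determinantal ideals}, arXiv:math/0302058.

\bibitem{BV} W. Bruns and U. Vetter, \emph{Determinantal Rings}, Lecture Notes in Mathematics {\bf 1327}, Springer, 1988.

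\bibitem{DonkinDC} S. Donkin, \emph{Double centralisers and annihilator ideals of Young permutation modules}, J. Algebra {\bf 591} (2022), 249--288.

\bibitem{Donkin} S. Donkin, \emph{Greene's Theorem and ideals of the group algebra of a symmetric group}, arXiv:2412.01627, version of 2 December 2024.

\bibitem{Doty} S. Doty, \emph{Doubly stochastic matrices and Schur--Weyl duality for partition algebras}, Electron. J. Combin. {\bf 29} (2022), Paper 4.28.

\bibitem{DN} S. Doty and K. Nyman, \emph{Annihilators of permutation modules}, arXiv:0711.3219.

\bibitem{Fulton} W. Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem{Geck} M. Geck, \emph{Kazhdan--Lusztig cells and the Murphy basis}, Proc. London Math. Soc. (3) {\bf 93} (2006), 635--665.

\bibitem{Greene} C. Greene, \emph{An extension of Schensted's theorem}, Adv. Math. {\bf 14} (1974), 254--265.

\bibitem{Grinberg} D. Grinberg, \emph{Rook sums in the symmetric group algebra}, arXiv:2507.22386.

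\bibitem{James} G. D. James, \emph{The Representation Theory of the Symmetric Groups}, Lecture Notes in Mathematics {\bf 682}, Springer, 1978.

\bibitem{JamesY} G. D. James, \emph{Trivial source modules for symmetric groups}, Arch. Math. {\bf 41} (1983), 294--300.

\bibitem{Martin} S. Martin, \emph{Schur Algebras and Representation Theory}, Cambridge University Press, 1993.

\bibitem{Mathas} A. Mathas, \emph{Iwahori--Hecke Algebras and Schur Algebras of the Symmetric Group}, University Lecture Series {\bf 15}, Amer. Math. Soc., 1999.

\bibitem{Murphy} G. E. Murphy, \emph{The representations of Hecke algebras of type $A_n$}, J. Algebra {\bf 173} (1995), 97--121.

\bibitem{RSS} K. N. Raghavan, P. Samuel and K. V. Subrahmanyam, \emph{RSK bases and Kazhdan--Lusztig cells}, Ann. Inst. Fourier {\bf 62} (2012), 525--569.

\bibitem{Schensted} C. Schensted, \emph{Longest increasing and decreasing subsequences}, Canad. J. Math. {\bf 13} (1961), 179--191.

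\end{thebibliography}

\end{document}
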